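\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{warning}[theorem]{Warning}

\newcommand{\prism}{\mathbf{\Delta}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}
\title{A Short Proof of Prismatic Kunz's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
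Ishizuka and Nakazato characterized the regularity of a complete Noetherian local ring of residue characteristic $p$ by the faithful flatness of the Frobenius lift on a prismatic complex. We give a short proof based on Lech's lemma on independent elements. It uses no perfectoid rings and no earlier form of Kunz's theorem, and it needs flatness of the Hodge--Tate complex only modulo the square of the maximal ideal. We also show that the original statement must exclude one degenerate case, that of a regular ring presented with superfluous equations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a fixed prime and all rings are commutative algebras over $\Z_{(p)}$.

Why does a flat Frobenius force a ring to be regular? The model for every statement of this kind is the following.

\begin{theorem}[Kunz \cite{Kunz}]
A Noetherian ring of characteristic $p$ is regular exactly when its Frobenius endomorphism is flat.
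\end{theorem}

Kunz's answer is elementary. By flatness, the $p^e$-th powers of minimal generators of the maximal ideal are independent in the sense of Lech \cite{Lech}, and a computation of lengths then gives regularity.

In mixed characteristic, Bhatt--Iyengar--Ma \cite[Theorem 4.7]{BIM} proved by homological methods that a Noetherian local ring of residue characteristic $p$ is regular exactly when it has a faithfully flat perfectoid algebra. From this \emph{$p$-adic Kunz's theorem}, Ishizuka--Nakazato \cite{IN} deduced a criterion in which the Frobenius map is replaced by the Frobenius lift on a prismatic complex of Bhatt--Scholze \cite{BS}. The aim of this paper is to prove their criterion directly, in the spirit of Kunz. The setting is as follows.

\begin{construction}[{\cite[Construction 4.3 and Definition 5.4]{IN}}]\label{Setting}
Let $(R,\fm,k)$ be a Noetherian local ring of residue characteristic $p$, and put $n=\dim_k\fm/\fm^2$. Suppose that
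\[
R=A/(I,f_1,\dots,f_r)
\]
for a bounded prism $(A,I)$ and elements $f_1,\dots,f_r\in A$, where $r\ge0$. Let $\fn\subset A$ be the preimage of $\fm$, and form the animated ring
\[
S=R^{an}(\underline f)=A/I\otimes^L_{\Z[X_1,\dots,X_r]}\Z,
\]
where $X_i$ maps to $f_i$ on the left and to $0$ on the right. Its prismatic complex $\prism_{S/A}$ is an animated $\delta$-$A$-algebra, with Frobenius lift $\varphi$.

We call $(A,I)$ \emph{small} if $A/I$ is a Noetherian domain and $\dim A\le n+1$. This includes the small base prisms of \cite{IN}. If $R$ is complete, a minimal Cohen presentation provides a small prism (Lemma \ref{Cohen}).
\end{construction}

\subsection{Descent of regularity from $\delta$-rings}

The core of the proof is a statement about ordinary rings. Let $B$ be a $\delta$-ring and $\fa$ a finitely generated ideal containing $p$. An ideal is \emph{open} if it contains a power of $\fa$. We say that the Frobenius lift $\varphi$ is \emph{$\fa$-adically flat} if the induced map $B/\fb\to B/\varphi(\fb)B$ is flat for every open ideal $\fb$.

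\begin{theorem}[Theorem \ref{Descent}]\label{MainDescent}
Let $(R,\fm)$ be a Noetherian local ring of residue characteristic $p$, let $d$ be a distinguished element of a $\delta$-ring $B$, and let $R\to B/dB$ be a ring map. Let $\fa\subset B$ be the preimage of $\fm(B/dB)$. If $R\to B/dB$ is faithfully flat modulo $\fm^2$ and $\varphi$ is $\fa$-adically flat, then $R$ is regular.
\end{theorem}

The idea is to show that, after localization, $\gr_\fa B$ is a polynomial ring. We write $\fa=(p,t_1,\dots,t_n)$. A relation in $\gr_\fa B$ extends to a power series in $p,t_1,\dots,t_n$ that sums to zero. Since $\varphi$ kills $p$-torsion, we may cancel powers of $p$ from this series. We then obtain a relation among the $t_i$ modulo $p$, which Lech's lemma forbids.

\subsection{Prismatic Kunz's theorem}

The Hodge--Tate comparison shows that $B=\pi_0(\prism_{S/A})$ satisfies the first hypothesis of Theorem \ref{MainDescent}. This gives the difficult half of the main theorem of \cite{IN}.

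\begin{theorem}[Prismatic Kunz's theorem; Theorems \ref{RegularToFlat} and \ref{FlatToRegular}]\label{Main}
In Construction \ref{Setting}, consider the following conditions.
\begin{enumerate}
\item $R$ is regular.
\item $\varphi\colon\prism_{S/A}\to\varphi_{A,*}\prism_{S/A}$ is faithfully flat.
\item The Frobenius lift of $\pi_0(\prism_{S/A})$ is $p$-completely faithfully flat.
\item The Frobenius lift of $\pi_0(\prism_{S/A})$ is $\fn$-adically flat.
\end{enumerate}
Then $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ for every bounded prism and every sequence $\underline f$. Conversely, if $(A,I)$ is small and $R$ is regular, then $A/I=R$ and $(2)$ holds for the empty sequence. In particular, the four conditions are equivalent if $(A,I)$ is small and no $f_i$ lies in $I$.
\end{theorem}

\begin{warning}
In \cite[Theorem 1.6 and Corollary 5.10]{IN}, the equivalence is stated for all sequences $\underline f$. Theorem \ref{Main} proves this except when $R$ is regular and $r\ge1$, in which case every $f_i$ is zero in $A/I$. In that case the printed statement is false: conditions (2)--(4) always fail (Proposition \ref{Superfluous}). The simplest example is $R=\mathbb F_p$, $(A,I)=(\Z_p,(p))$, $r=1$ and $f_1=0$. The argument of \cite[Theorem 5.7]{IN} concerns $\prism_{R/A}$, that is, the empty sequence, and is not affected.
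\end{warning}

The proof of $(3)\Rightarrow(1)$ in \cite{IN} first establishes faithful flatness of the completed Hodge--Tate algebra over $R$. It then forms the completed perfection of $\prism_{S/A}$, uses the theory of animated prisms to obtain a perfectoid ring, carries flatness through the completions, and applies \cite{BIM}. That last result rests in turn on flat dimension bounds in perfectoid rings and on the Auslander--Buchsbaum--Serre criterion. Here the first step is needed only over $R/\fm^2$, where completions play no role, and all the remaining steps are replaced by Theorem \ref{MainDescent}, which we prove from the $\delta$-ring identities. The descent direction of $p$-adic Kunz's theorem becomes a corollary (Corollary \ref{pAdicKunz}). For $(1)\Rightarrow(2)$, the usual miracle flatness argument replaces the use of Kunz's theorem and of the deformation theory of regular prisms.

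Several ingredients are known, and we include their proofs. Lemma \ref{LechLemma} is due to Lech, and applying it to Frobenius powers is Kunz's idea. Lemma \ref{NotInSquare} is essentially \cite[Lemma 3.3]{IN}, the fact that $\varphi$ kills $p$-torsion is from \cite[Lemma 2.28]{BS}, and Lemma \ref{FirstOrder} is a truncated form of the computation in \cite[Theorem 4.9]{IN}. In equal characteristic, results close to Theorem \ref{MainDescent} are Meng's characterization of regular sequences by the independence of their powers \cite[Proposition 3.25]{Meng} and the non-Noetherian Kunz theorem of Alvite--Barral--Majadas \cite{ABM}, which uses Andr\'e--Quillen homology. Other Kunz-type criteria in mixed characteristic, for maps between Noetherian rings, are due to Gabber--Lurie \cite[Theorem 6]{Lurie} and Hayashi \cite{Hayashi}. We use none of these four results.

\subsection*{Outline}
Section \ref{SecPrelim} contains three short lemmas, from which Theorem \ref{MainDescent} is deduced in Section \ref{SecDescent}. Prismatic complexes first appear in Section \ref{SecPrism}. Section \ref{SecKunz} completes the proof of Theorem \ref{Main}, treats superfluous equations, and gives an application.

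\section{Independent Sequences and Frobenius Lifts}\label{SecPrelim}

This section collects the elementary facts that we need. No ring in it is assumed to be Noetherian.

\begin{definition}[\cite{Lech}]
Elements $y_1,\dots,y_n$ of a ring are \emph{independent} if in every relation $\sum a_iy_i=0$ all the $a_i$ lie in $(y_1,\dots,y_n)$.
\end{definition}

\begin{lemma}[Lech]\label{LechLemma}
Let $t_1^q,\dots,t_n^q$ be independent in a ring $E$, where $q\ge1$. If $c\in E$ and $c(t_1\cdots t_n)^{q-1}\in(t_1^q,\dots,t_n^q)$, then $c\in(t_1,\dots,t_n)$.
\end{lemma}

\begin{proof}
Suppose that $uw,y_2,\dots,y_n$ are independent, and put $\fc=(y_2,\dots,y_n)$. We claim:
\begin{itemize}
\item[(i)] if $zw\in(uw)+\fc$, then $z\in(u)+\fc$;
\item[(ii)] $u,y_2,\dots,y_n$ are independent.
\end{itemize}
In (i), we have $(z-au)w\in\fc$ for some $a$. Multiplying by $u$ and using independence gives $z-au\in(uw)+\fc$, as required. For (ii), multiply a relation $a_1u+\sum_{i\ge2}a_iy_i=0$ by $w$. Then $a_1$ and the $a_iw$ with $i\ge2$ lie in $(uw)+\fc$, so all the $a_i$ lie in $(u)+\fc$ by (i).

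Now apply (i) and (ii) with $u=t_i$ and $w=t_i^{q-1}$ for $i=1,\dots,n$ in turn. After the $i$-th step, the elements $t_1,\dots,t_i,t_{i+1}^q,\dots,t_n^q$ are independent, and the ideal they generate contains $c(t_{i+1}\cdots t_n)^{q-1}$. The case $i=n$ is the lemma.
\end{proof}

We follow \cite[\S2]{BS} for $\delta$-rings. In a $\delta$-ring, $\varphi(x)=x^p+p\delta(x)$ is a ring endomorphism commuting with $\delta$. One has $\delta(p)=1-p^{p-1}$ and
\begin{equation}\label{Rules}
\begin{aligned}
\delta(x+y)&=\delta(x)+\delta(y)+\frac{x^p+y^p-(x+y)^p}{p},\\
\delta(xy)&=x^p\delta(y)+\delta(x)\varphi(y).
\end{aligned}
\end{equation}
An element $d$ is \emph{distinguished} if $\delta(d)$ is a unit. Every prime $\fP$ containing $p$ satisfies $\varphi^{-1}(\fP)=\fP$. The $\delta$-structure extends to the localization at a $\varphi$-stable multiplicative set, and it extends continuously to the completion at a finitely generated ideal containing $p$ \cite[Lemmas 2.15 and 2.17]{BS}.

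\begin{lemma}\label{NotInSquare}
Let $(B,\fM)$ be a local $\delta$-ring with $p\in\fM$, and let $d\in B$ be distinguished. Then $p\notin\fM^2$, and $\varphi^e(d)\notin\fM^2$ for all $e\ge0$.
\end{lemma}

\begin{proof}
For $x,y\in\fM$, \eqref{Rules} gives $\delta(x+y)\equiv\delta(x)+\delta(y)$ and $\delta(xy)\equiv0$ modulo $\fM$. Hence $\delta(\fM^2)\subset\fM$. But $\delta(p)$ and $\delta(\varphi^e(d))=\varphi^e(\delta(d))$ are units.
\end{proof}

\begin{lemma}\label{AdicFlat}
Let $B$ be a $\delta$-ring and $\fa$ a finitely generated ideal containing $p$. Assume that $\varphi$ is $\fa$-adically flat.
\begin{enumerate}
\item For every open ideal $\fb$ and every $e\ge1$, the ideal $\varphi^e(\fb)B$ is open and $\varphi^e\colon B/\fb\to B/\varphi^e(\fb)B$ is faithfully flat.
\item The completion $\widehat B=\varprojlim B/\fa^N$ is $p$-torsion-free.
\end{enumerate}
\end{lemma}

\begin{proof}
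(1) By induction we may take $e=1$. The ideal $\varphi(\fa)B$ is generated by $p$ and the $p$-th powers of generators of $\fa$. So it is open, and hence so is $\varphi(\fb)B$. Both $\fb$ and $\varphi(\fb)B$ contain a power of $p$, so they lie in the same primes and the flat map $B/\fb\to B/\varphi(\fb)B$ is bijective on spectra.

(2) The maps in (1) are injective, so $\varphi$ is injective on $\widehat B$. If $y\in\widehat B$ and $py=0$, then \eqref{Rules} gives
\[
0=\delta(py)=p^p\delta(y)+(1-p^{p-1})\varphi(y)=\varphi(y)-p^{p-1}y^p=\varphi(y).
\]
Thus $y=0$.
\end{proof}

\section{Descent of Regularity}\label{SecDescent}

We now prove Theorem \ref{MainDescent}.

\begin{theorem}\label{Descent}
Let $(R,\fm,k)$ be a Noetherian local ring of residue characteristic $p$, let $d$ be a distinguished element of a $\delta$-ring $B$, and let $R\to B/dB$ be a ring map. Let $\fa\subset B$ be the preimage of $\fm(B/dB)$. Assume that
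\begin{itemize}
\item[(a)] $R/\fm^2\to B/(\fa^2+dB)$ is faithfully flat;
\item[(b)] $\varphi$ is $\fa$-adically flat.
\end{itemize}
Then $R$ is regular.
\end{theorem}

\begin{proof}
By (a), $\fa$ lies in a maximal ideal $\fM$. Since $\varphi^{-1}(\fM)=\fM$, both hypotheses survive localization at $\fM$. So we may assume that $(B,\fM)$ is local.

Let $s_1,\dots,s_n\in B$ lift the images of minimal generators of $\fm$, so that $\fa=(d,s_1,\dots,s_n)$. Put $D=B/\fa$ and $\fb=\fa^2+dB$. By (a),
\begin{equation}\label{Conormal}
\fa/\fb\cong\fm/\fm^2\otimes_kD\cong D^n.
\end{equation}
Write $p$ as a linear combination of $d,s_1,\dots,s_n$. Some coefficient is a unit, because $p\notin\fM^2$ by Lemma \ref{NotInSquare}. So $p$ can replace one of these generators, and
\[
\fa=(p,t_1,\dots,t_n)
\]
for some $t_i\in B$. For $q=p^e$ with $e\ge1$, consider the open ideal
\[
\fa_e=\varphi^e(\fa)B=(p,t_1^q,\dots,t_n^q).
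\]

\medskip\noindent\emph{Step 1. For $c\in B$, we have}
\begin{equation}\label{Colon}
c\,(t_1\cdots t_n)^{q-1}\in\fa_e\quad\Longrightarrow\quad c\in\fa.
\end{equation}
Put $E=B/\varphi^e(\fb)B$. The map $\varphi^e\colon B/\fb\to E$ is flat by Lemma \ref{AdicFlat}(1), so \eqref{Conormal} gives
\[
\fa_eE\cong(\fa/\fb)\otimes_{B/\fb,\varphi^e}E\cong(E/\fa_eE)^n.
\]
Write $\varphi^e(d)=up+\sum b_it_i^q$. The $t_i^q$ lie in $\fM^2$, while $\varphi^e(d)$ does not by Lemma \ref{NotInSquare}, so $u$ is a unit. Since $\varphi^e(d)=0$ in $E$, the $n$ elements $t_1^q,\dots,t_n^q$ generate $\fa_eE$. Any $n$ generators of a free module of rank $n$ form a basis, so these elements are independent in $E$. If $c$ satisfies the hypothesis of \eqref{Colon}, Lemma \ref{LechLemma} now gives $c\in(t_1,\dots,t_n)+\varphi^e(\fb)B\subset\fa$.

\medskip\noindent\emph{Step 2. The graded surjection $D[Y_0,\dots,Y_n]\to\gr_\fa B$ defined by $p,t_1,\dots,t_n$ is an isomorphism.}

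Suppose that a nonzero form of degree $N$ lies in the kernel. Lift its coefficients to $B$, always lifting $0$ to $0$. Its value at $(p,t_1,\dots,t_n)$ lies in $\fa^{N+1}$. By adding a form of degree $N+1$, lifted from $D$ in the same way, we can make the value lie in $\fa^{N+2}$. Continuing, we obtain an identity
\[
\sum_{j\ge0,\ \alpha\in\mathbb N^n}c_{j,\alpha}\,p^jt^\alpha=0\qquad\text{in }\widehat B,
\]
in which every nonzero $c_{j,\alpha}$ lies in $B\setminus\fa$ and some $c_{j,\alpha}$ is nonzero. By Lemma \ref{AdicFlat}(2) we may cancel a power of $p$, and so assume that $c_{0,\beta}\ne0$ for some $\beta$. Choose such a $\beta$ with $|\beta|=\sum\beta_i$ minimal, and choose $e\ge1$ with $q=p^e>|\beta|$.

Reduce the identity modulo $\fa_e$ and multiply it by $\prod_it_i^{q-1-\beta_i}$. The terms with $j\ge1$ vanish. If $c_{0,\alpha}\ne0$ and $\alpha\ne\beta$, then $|\alpha|\ge|\beta|$ forces $\alpha_i>\beta_i$ for some $i$, so this term vanishes too. What remains is
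\[
c_{0,\beta}\,(t_1\cdots t_n)^{q-1}\in\fa_e.
\]
By \eqref{Colon}, $c_{0,\beta}\in\fa$, a contradiction.

\medskip\noindent\emph{Step 3. $R$ is regular.}

By Step 2, $\fa/\fa^2$ is free of rank $n+1$ over $D$, and $\gr_\fa B$ is its symmetric algebra. The classes $d^*,s_1^*,\dots,s_n^*$ of $d,s_1,\dots,s_n$ generate $\fa/\fa^2$, so they form a basis, and $\gr_\fa B$ is the polynomial ring over $D$ on these classes. In particular $d^*$ is a non-zero-divisor, so $dB\cap\fa^N=d\fa^{N-1}$ for all $N\ge1$. Therefore
\[
\gr_\fa(B/dB)=(\gr_\fa B)/(d^*)=D[s_1^*,\dots,s_n^*]
\]
is a polynomial ring in $n$ variables. As $k\to D$ is injective, so is the composite
\[
k[Y_1,\dots,Y_n]\twoheadrightarrow\gr_\fm R\longrightarrow\gr_\fa(B/dB),\qquad Y_i\mapsto s_i^*.
\]
Thus $\gr_\fm R\cong k[Y_1,\dots,Y_n]$, and $\dim R=n$.
\end{proof}

\section{Faithful Flatness to First Order}\label{SecPrism}

In this section we verify hypothesis (a) for prismatic complexes, in the notation of Construction \ref{Setting}.

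Recall from \cite[Definition 3.2]{BS} that a \emph{prism} $(A,I)$ consists of a $\delta$-ring $A$ and an invertible ideal $I$ such that $A$ is derived $(p,I)$-complete and $p\in I+\varphi(I)A$. It is \emph{bounded} if $A/I$ has bounded $p$-power torsion. By completeness, $(p,I)$ lies in the Jacobson radical of $A$. In a local $\delta$-ring whose maximal ideal contains $p$ and $d$, the element $d$ is distinguished if and only if $p\in(d,\varphi(d))$ \cite[Lemma 2.25]{BS}. Hence $IA_\fn$ is generated by a distinguished element of $A_\fn$.

We use the following basic properties of $\prism_{S/A}$ and of $\overline\prism_{S/A}=\prism_{S/A}\otimes^L_AA/I$. See \cite[\S7.2]{BS}, \cite[\S4.1, especially Remark 4.1.7]{APC} and \cite[Notation 7.10]{BL}.
\begin{itemize}
\item[(P1)] $\prism_{S/A}$ is an animated $\delta$-$A$-algebra, and $\overline\prism_{S/A}$ is an $S$-algebra. In particular, $B=\pi_0(\prism_{S/A})$ is a $\delta$-$A$-algebra with Frobenius lift $\pi_0(\varphi)$, and $A\to B/IB$ factors through $R$. If $r=0$, then $\prism_{S/A}=A$.
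\item[(P2)] (Hodge--Tate comparison.) The $S$-module $\overline\prism_{S/A}$ is the derived $p$-completed colimit of a sequence $0=\Fil_{-1}\to\Fil_0\to\Fil_1\to\cdots$, whose $i$-th graded piece is the derived $p$-completion of
\[
\Bigl(\textstyle\bigwedge^iL_{S/(A/I)}\Bigr)[-i]\otimes_{A/I}(I/I^2)^{\otimes-i}.
\]
\end{itemize}
A map $U\to V$ of animated rings is \emph{faithfully flat} if $\pi_0U\to\pi_0V$ is faithfully flat and $\pi_iU\otimes_{\pi_0U}\pi_0V\to\pi_iV$ is bijective for all $i$.

\begin{lemma}[{cf.\ \cite[Theorem 4.9]{IN}}]\label{FirstOrder}
For $B=\pi_0(\prism_{S/A})$, the $R/\fm^2$-module $B/(\fn^2+I)B$ is free and nonzero.
\end{lemma}

\begin{proof}
Put $R'=R/\fm^2$. The functor $-\otimes^L_SR'$ preserves colimits. Since $p^2=0$ in $R'$, it kills modules on which $p$ is invertible, so it takes the same value on a module and on its derived $p$-completion. Base change from $\Z[X_1,\dots,X_r]\to\Z$ gives $L_{S/(A/I)}\simeq S^r[1]$, and $I/I^2$ becomes free of rank one over the local ring $R'$. By (P2), $\overline\prism_{S/A}\otimes^L_SR'$ therefore has an exhaustive increasing filtration with graded pieces
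\[
\Bigl(\textstyle\bigwedge^i_{R'}\bigl((R')^r[1]\bigr)\Bigr)[-i]\simeq\Gamma^i_{R'}\bigl((R')^r\bigr)\qquad(i\ge0),
\]
where we used the d\'ecalage isomorphism \cite[Proposition I.4.3.2.1]{Illusie}. These divided powers are free modules in degree $0$, and the zeroth is $R'$. So $\overline\prism_{S/A}\otimes^L_SR'$ is a nonzero free $R'$-module in degree $0$. Its $\pi_0$ is $(B/IB)\otimes_RR'=B/(\fn^2+I)B$.
\end{proof}

\section{Prismatic Kunz's Theorem}\label{SecKunz}

\subsection{Proof of the main theorem}

We first recall why small prisms exist.

\begin{lemma}[{cf.\ \cite[Remark 3.11]{BS} and \cite[Corollary 5.3]{IN}}]\label{Cohen}
Let $(R,\fm,k)$ be a complete Noetherian local ring of residue characteristic $p$, and let $C(k)$ be a Cohen ring of $k$. Let $A=C(k)[[T_1,\dots,T_n]]\twoheadrightarrow R$ send the $T_i$ to minimal generators of $\fm$. Then the kernel contains an ideal $I$ such that $(A,I)$ is a small bounded prism.
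\end{lemma}

\begin{proof}
Lift the Frobenius of $k$ to $C(k)$ \cite[Theorem 29.2]{Mat}, and extend it by $T_i\mapsto T_i^p$. This makes $A$ a $\delta$-ring. Choose $g\in(T_1,\dots,T_n)$ with image $p$ in $R$, and put $d=p-g$ and $I=dA$. The local $\delta$-map $A\to C(k)$ given by $T_i\mapsto0$ sends $d$ to $p$, so $d$ is distinguished. Since $A$ is a complete Noetherian local domain, $(A,I)$ is a bounded prism. It is small because $\dim A=n+1$ and $d,T_1,\dots,T_n$ is a regular system of parameters of $A$.
\end{proof}

The next two theorems together give Theorem \ref{Main}. We keep the notation of Construction \ref{Setting}.

\begin{theorem}[From regularity to flatness]\label{RegularToFlat}
If $(A,I)$ is small and $R$ is regular, then $A/I=R$, and the Frobenius lift of $\prism_{R/A}=A$ is faithfully flat.
\end{theorem}

\begin{proof}
The prime ideal $I$ is invertible, so it is not a minimal prime. Hence $\dim A/I\le\dim A-1\le n$. A proper quotient of the domain $A/I$ then has dimension less than $n=\dim R$, so $A/I=R$.

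It follows that $A$ is local and that $I=dA$ for a non-zero-divisor $d$. Being derived $d$-complete, $A$ is then $d$-adically complete. As $A/dA$ is Noetherian and regular, so is $A$. The map $\varphi\colon A\to A$ is local, and $\varphi(\fn)A$ is $\fn$-primary. A local map between regular local rings of the same dimension is flat if its closed fiber has dimension zero \cite[Theorem 23.1]{Mat}. So $\varphi$ is flat and local, hence faithfully flat.
\end{proof}

\begin{theorem}[From flatness to regularity]\label{FlatToRegular}
For every bounded prism and every sequence as in Construction \ref{Setting}, the implications $(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(1)$ of Theorem \ref{Main} hold.
\end{theorem}

\begin{proof}
Put $B=\pi_0(\prism_{S/A})$. Condition (2) makes $\varphi\colon B\to B$ faithfully flat, which gives (3).

Assume (3). Then $\Tor_1^B(M,\varphi_*B)=0$ for all $B/pB$-modules $M$, and hence for all $B$-modules killed by a power of $p$. So $-\otimes_B\varphi_*B$ is exact on $B/\fb$-modules whenever $\fb$ contains a power of $\fn B$. This is (4).

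Assume (4). The localization $B_\fn=B\otimes_AA_\fn$ is a $\delta$-ring, and $IB_\fn$ is generated by a distinguished element $d$. Moreover, $B_\fn/\fn^NB_\fn=B/\fn^NB$ for all $N$. Thus $R\to B_\fn/dB_\fn$, with $\fa=\fn B_\fn$, satisfies hypothesis (a) of Theorem \ref{Descent} by Lemma \ref{FirstOrder}, and hypothesis (b) by assumption. So $R$ is regular.
\end{proof}

\subsection{Superfluous equations}

The following result is not used in the proof of Theorem \ref{Main}. It shows that the case left out there has to be left out.

\begin{proposition}\label{Superfluous}
In Construction \ref{Setting}, suppose that $A/I=R$ and $r\ge1$. Then condition $(4)$ of Theorem \ref{Main} fails, and hence so do $(2)$ and $(3)$.
\end{proposition}

\begin{proof}
Here $A$ is local, $I=dA$ with $d$ distinguished, and every $f_i$ is zero in $A/I$. Put $B=\pi_0(\prism_{S/A})$. We first construct $x\in B\setminus\fn B$ with $dx=0$.

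Let $A'$ be the $(p,d)$-completion of $A[X_1,\dots,X_r]$, with $\delta(X_i)=0$. Then $(A',dA')$ is a bounded prism, and $R=A'/(d,X_1,\dots,X_r)$. The sequence $X_1,\dots,X_r$ is $(p,d)$-completely regular relative to $A$. So by \cite[Proposition 3.13 and Example 7.9]{BS}, $\prism_{R/A'}$ is the derived $(p,d)$-complete $\delta$-$A'$-algebra obtained by freely adjoining elements $x_i$ with $dx_i=X_i$. Prismatic complexes commute with completed base change along maps of bounded prisms \cite[\S4.1]{APC}. For the map $A'\to A$ given by $X_i\mapsto0$, this says that $\prism_{S/A}\simeq\prism_{R/A'}\widehat\otimes^L_{A'}A$. Hence $dx_i=0$ in $B$. Tensoring with $k$ removes the completions and gives
\[
B/\fn B=k\otimes_AA\{x_1,\dots,x_r\}\big/\bigl(\delta^j(dx_i):1\le i\le r,\ j\ge0\bigr).
\]
The free $\delta$-algebra $A\{x_1,\dots,x_r\}$ is the polynomial ring over $A$ on the $\delta^j(x_i)$. Give $\delta^j(x_i)$ degree $p^j$. By \eqref{Rules}, $\delta^j(dx_i)$ is homogeneous of degree $p^j$. The only relations of degree at most one are thus the $dx_i$, and they vanish over $k$. So $x=x_1$ does not lie in $\fn B$.

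Now $0=\delta(dx)=d^p\delta(x)+\delta(d)\varphi(x)$, and therefore
\[
\varphi(x)\in d^pB\subset(p,\varphi(d))B\subset\varphi(\fn)B.
\]
Thus $\varphi\colon B/\fn B\to B/\varphi(\fn)B$ is not injective, and (4) fails by Lemma \ref{AdicFlat}(1).
\end{proof}

\subsection{An application}

Theorem \ref{Descent} also yields the implication in $p$-adic Kunz's theorem on which the proof in \cite{IN} relies.

\begin{corollary}[{cf.\ \cite[Theorem 4.7]{BIM}}]\label{pAdicKunz}
Let $(R,\fm)$ be a Noetherian local ring of residue characteristic $p$, and let $P$ be a perfectoid $R$-algebra. If $R/\fm^2\to P/\fm^2P$ is faithfully flat, then $R$ is regular.
\end{corollary}

\begin{proof}
By \cite[Lemma 3.8 and Theorem 3.10]{BS}, $P=B/dB$ for a distinguished element $d$ of a $\delta$-ring $B$ on which $\varphi$ is bijective. Apply Theorem \ref{Descent}.
\end{proof}

\end{document}
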